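\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\usc}{\mathrm{usc}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Sc}{\mathcal S}
\newcommand{\dS}{d_{\mathcal S}}

\title{Completeness of singularity types via $L^1$-compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a big cohomology class $\{\theta\}$ on a compact K\"ahler manifold. Darvas, Di Nezza and Lu proved that the singularity types of $\theta$-psh functions of mass at least $\delta>0$ form a complete space for their pseudometric $\dS$. We give a short proof of this theorem. Smallness of $\dS$ is turned into a pointwise inequality between envelopes that survives $L^1$-limits, so that completeness follows from the compactness of normalized $\theta$-psh functions. The argument needs neither a reduction to monotone Cauchy sequences nor the theory of model potentials.
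\end{abstract}

\section{Introduction and main results}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, and fix a smooth closed real $(1,1)$-form $\theta$ representing a big class. We write $\PSH(X,\theta)$ for the set of $\theta$-psh functions $u\not\equiv-\infty$, and $\theta_u:=\theta+i\partial\bar\partial u$. The notation $u\preceq v$ means that $u\leq v+C$ for some constant $C$. The singularity type $[u]$ consists of all $v$ with $u\preceq v\preceq u$, and $\Sc(X,\theta)$ is the set of singularity types.

In \cite{DDL5}, Darvas, Di Nezza and Lu attached a geodesic ray to each singularity type, and used these rays to define a pseudometric $\dS$ on $\Sc(X,\theta)$. We recall the definition in Section \ref{sect: metric}. The whole space can be incomplete \cite[Section 4.2]{DDL5}, and their main theorem concerns the subspaces
$$\Sc_\delta(X,\theta):=\Big\{[u]\in\Sc(X,\theta)\ :\ \int_X\theta_u^n\geq\delta\Big\},$$
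where $\theta_u^n$ is the non-pluripolar Monge--Amp\`ere measure.

\begin{theorem}[{\cite[Theorem 1.1]{DDL5}}]\label{thm: complete}
If $\delta>0$, then every $\dS$-Cauchy sequence in $\Sc_\delta(X,\theta)$ converges to an element of $\Sc_\delta(X,\theta)$.
\end{theorem}

The purpose of this note is to give a simpler proof. We use the envelope of a singularity type, which goes back to \cite{RWN14}:
$$P[u]:=\usc\big(\sup\{\varphi\in\PSH(X,\theta)\ :\ \varphi\leq0,\ \varphi\preceq u\}\big).$$
Since $u-\sup_Xu$ is a candidate, $\sup_XP[u]=0$. The proof rests on the following pointwise estimate.

\begin{theorem}\label{thm: pointwise}
There is a constant $K=K(n)>0$ with the following property. Suppose that $\delta>0$, $\vep\in(0,1)$, and that $[u],[v]\in\Sc_\delta(X,\theta)$ satisfy $K\dS([u],[v])<\delta\vep^n$. Then there exists $h\in\PSH(X,\theta)$ with $\sup_Xh=0$ such that
\begin{equation}\label{eq: pointwise}
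(1-\vep)\max(P[u],P[v])+\vep h\leq P[u].
\end{equation}
\end{theorem}

All the potentials in \eqref{eq: pointwise} lie in one $L^1$-compact set, and the inequality is preserved by $L^1$-limits. Conversely, an inequality of this shape bounds $\dS$, simply because non-pluripolar products are multilinear and their masses are monotone. It follows that a Cauchy sequence $[u_j]$ converges to $[\phi]$, where $\phi$ is any $L^1$-cluster point of the envelopes $P[u_j]$.

\paragraph{Relation to earlier proofs.}
The proof of Theorem \ref{thm: complete} in \cite{DDL5} has four steps.
\begin{enumerate}
\item The Cauchy sequence is replaced by an equivalent decreasing one, using a fast subsequence and iterated maxima \cite[Lemma 4.1, Proposition 4.2]{DDL5}.
\item Its terms are replaced by model potentials. This uses the ceiling operator, and the fact that this operator equals $P[\cdot]$ in positive mass \cite[Theorem 3.12]{DDL2}.
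\item The Monge--Amp\`ere masses are shown to converge along decreasing sequences of model potentials \cite[Proposition 4.6]{DDL5}. This relies on the fact that $\theta_{P[u]}^n$ is carried by $\{P[u]=0\}$ \cite[Theorem 3.8]{DDL2}.
\item A subextension lemma transfers this convergence to the mixed masses \cite[Lemmas 4.3--4.5, Proposition 4.8]{DDL5}.
\end{enumerate}
The recent account of Xia \cite[Section 6.2]{Xia26} also goes through decreasing sequences of model potentials. Do and Vu \cite[Section 4.3]{DV22} obtain the theorem from their quantitative stability theory for Monge--Amp\`ere equations, which shows that $\dS$ controls convergence in capacity of model potentials. Thus the idea of looking for the limit in a weaker topology appears in their work. For an extension to Hermitian manifolds we refer to \cite{Li26}. Two-sided inequalities with a small psh error term also occur in Hiep's treatment of complete metrics on local singularities \cite[Section 5.3]{Hiep26}.

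Our observation is that the subextension lemma is enough by itself, if it is applied to pairs of terms of the Cauchy sequence before any limit is taken. The first three steps then disappear, along with the two theorems of \cite{DDL2} behind them. Apart from its definition, all we need about $P[u]$ is that $\dS([u],[P[u]])=0$, and this can be read off from the construction of the rays.

The statement of the subextension lemma (Proposition \ref{prop: subextension}) and the envelopes used to prove it are due to \cite{DDL5}. We include a full proof, which is shorter than the original. As in the version of \cite{Li26}, it avoids model potentials. It also avoids comparing Monge--Amp\`ere measures on contact sets: we count the mass of a single maximum instead, as in the usual proof of the comparison principle. No result of \cite{DDL5} is assumed.

\paragraph{Organization.}
Section \ref{sect: prelim} lists the standard facts that we take from the literature. In Section \ref{sect: metric} we derive three properties of $\dS$ from its definition. Theorems \ref{thm: pointwise} and \ref{thm: complete} are proved in Section \ref{sect: complete}.

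\section{Preliminaries}\label{sect: prelim}

\subsection{Potentials and non-pluripolar masses}

We use the following elementary facts freely (see \cite{GZ17}). The set $\{h\in\PSH(X,\theta):\sup_Xh=0\}$ is compact in $L^1(X,\omega^n)$. If a nonempty family in $\PSH(X,\theta)$ is uniformly bounded above, then its regularized supremum is $\theta$-psh and equals the supremum a.e. If a quasi-psh function lies below a usc function a.e., then it does so everywhere.

For a function $f$ on $X$ let $P(f):=\usc(\sup\{\varphi\in\PSH(X,\theta):\varphi\leq f\})$, and put $V:=P(0)$. Potentials in $[V]$ are said to have minimal singularities. All products of currents are non-pluripolar products in the sense of \cite{BEGZ10}. We set
$$m_k(u):=\int_X\theta_u^k\wedge\theta_V^{n-k}\quad(0\leq k\leq n),\qquad \Vol:=\int_X\theta_V^n.$$

\begin{itemize}
\item[(A)] \emph{Multilinearity and locality} \cite[Proposition 1.4]{BEGZ10}. Non-pluripolar products are positive, symmetric and multilinear, and they put no mass on pluripolar sets. They are local in the plurifine topology. In particular, $\theta_{\max(u,v)}^k\wedge\theta_V^{n-k}=\theta_u^k\wedge\theta_V^{n-k}$ on $\{u>v\}$.

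\item[(B)] \emph{Monotonicity} \cite[Theorem 1.2]{WN19}, \cite[Theorem 1.1]{DDL2}. If $u\preceq v$, then $m_k(u)\leq m_k(v)\leq\Vol$ for all $k$.

\item[(C)] \emph{Lower semicontinuity} \cite[Theorem 2.3]{DDL2}. If $h_i,h\in\PSH(X,\theta)$, $h_i\searrow h$, and $\chi\geq0$ is bounded and quasi-continuous, then $\int_X\chi\,\theta_h^n\leq\liminf_i\int_X\chi\,\theta_{h_i}^n$.

\item[(D)] \emph{Balayage} \cite[Proposition 9.1, Corollary 9.2]{BT82}. If $f:X\to(-\infty,+\infty]$ is lower semicontinuous and integrable, then $\theta_{P(f)}^n$ vanishes on the open set $\{P(f)<f\}$. This is the classical local argument, applied on small balls in the ample locus of $\{\theta\}$, where $P(f)$ is locally bounded.
\end{itemize}

\subsection{The Monge--Amp\`ere energy and weak geodesics}

In this subsection all potentials have minimal singularities. The Monge--Amp\`ere energy
$$I(\varphi):=\frac1{n+1}\sum_{k=0}^n\int_X(\varphi-V)\,\theta_\varphi^k\wedge\theta_V^{n-k}$$
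is non-decreasing, and it is continuous along sequences that increase a.e. to their limit. The formula $d_1(\varphi,\psi):=I(\varphi)+I(\psi)-2I(P(\min(\varphi,\psi)))$ defines a metric, and
\begin{equation}\label{eq: d1 ordered}
d_1(\varphi,\psi)=I(\psi)-I(\varphi)\leq\int_X(\psi-\varphi)\,\theta_\varphi^n\qquad\text{if }\varphi\leq\psi.
\end{equation}
For these facts see \cite[Section 2]{BEGZ10} and \cite[Sections 2--3]{DDL3}. By \eqref{eq: d1 ordered} and \cite[Theorem 3.7]{DDL3}, there is $C_n>0$, depending only on $n$, such that for all $\varphi,\psi$
\begin{equation}\label{eq: d1 max}
d_1(\varphi,\max(\varphi,\psi))\leq\int_X|\varphi-\psi|\,\theta_\varphi^n\leq C_n\,d_1(\varphi,\psi).
\end{equation}

A curve $(0,l)\ni t\mapsto\psi_t$ is a subgeodesic if $(x,z)\mapsto\psi_{\mathrm{Re}\,z}(x)$ is psh with respect to the pullback of $\theta$. The weak geodesic joining $\varphi_0$ and $\varphi_l$ is the upper envelope of the subgeodesics whose limits at $0$ and $l$ lie below $\varphi_0$ and $\varphi_l$ respectively. It is convex in $t$, its restrictions to subintervals are weak geodesics, and $I$ is affine along it (see \cite[Section 3]{DDL1}, in particular Theorem 3.12).

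\section{The pseudometric $\dS$}\label{sect: metric}

We recall the definition from \cite[Section 3]{DDL5}. For $u\in\PSH(X,\theta)$ with $u\leq0$, set
$$u^t:=\max(u,V-t),\qquad t\geq0,$$
and let $[0,l]\ni t\mapsto r^l(u)_t$ be the weak geodesic joining $V$ and $u^l$. Since $t\mapsto u^t$ is a subgeodesic, $u^t\leq r^l(u)_t\leq V$. By restricting to subintervals we see that $r^l(u)_t$ increases with $l$. The ray of $[u]$ is $r[u]_t:=\usc(\lim_lr^l(u)_t)$.

If $v\leq0$ and $v\leq u+C$ with $C\geq0$, then $v^l\leq u^l+C$, and the envelope definition of geodesics gives $r^l(v)_t-Ct/l\leq r^l(u)_t$. Letting $l\to\infty$, we record that
\begin{equation}\label{eq: ray order}
v^t\leq r[v]_t\leq r[u]_t\qquad\text{if }u,v\leq0\text{ and }v\preceq u.
\end{equation}
In particular the ray depends only on the singularity type. One defines
$$\dS([u],[v]):=\lim_{t\to\infty}\frac{d_1(r[u]_t,r[v]_t)}{t}.$$
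The triangle inequality comes from that of $d_1$. The limit exists by convexity, but we do not need this, since all our arguments apply equally to the upper limit.

The next proposition contains everything we use about $\dS$. These properties are known from \cite[Section 3]{DDL5}, and the slope computation goes back to \cite{Dar17}. We obtain all three by replacing the rays with the truncations $u^t$.

\begin{prop}\label{prop: dS}
Let $u,v\in\PSH(X,\theta)$.\\
(i) If $u\leq v$, then $\dS([u],[v])=\frac1{n+1}\sum_{k=0}^n\big(m_k(v)-m_k(u)\big)$.\\
(ii) $\dS([u],[\max(u,v)])\leq C_n\,\dS([u],[v])$.\\
(iii) $\dS([u],[P[u]])=0$.
\end{prop}

\begin{proof}
After subtracting a common constant we may assume that $u,v\leq0$. By (B), the measure $\theta_{u^t}^k\wedge\theta_V^{n-k}$ has total mass $\Vol$. By (A), it agrees with $\theta_u^k\wedge\theta_V^{n-k}$ on $\{u>V-t\}$, and the function $1+(u^t-V)/t$ vanishes off this set. Hence, by monotone convergence,
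$$\Vol+\frac1t\int_X(u^t-V)\,\theta_{u^t}^k\wedge\theta_V^{n-k}=\int_X\max\Big(1+\frac{u-V}t,0\Big)\,\theta_u^k\wedge\theta_V^{n-k}\longrightarrow m_k(u)$$
as $t\to\infty$. Averaging over $k$ gives
\begin{equation}\label{eq: slope}
\lim_{t\to\infty}\frac{I(u^t)}t=s(u):=\frac1{n+1}\sum_{k=0}^nm_k(u)-\Vol.
\end{equation}
As $I$ is affine along geodesics, $I(r[u]_t)=\lim_l\frac tlI(u^l)=t\,s(u)$. Therefore
\begin{equation}\label{eq: sublinear}
d_1(u^t,r[u]_t)=t\,s(u)-I(u^t)=o(t).
\end{equation}
The same holds for $v$, so that
$$\dS([u],[v])=\lim_{t\to\infty}\frac{d_1(u^t,v^t)}t.$$
Now (i) follows from \eqref{eq: d1 ordered} and \eqref{eq: slope}. Part (ii) follows from \eqref{eq: d1 max}, because $\max(u,v)^t=\max(u^t,v^t)$.

For (iii), put $\phi:=P[u]$. By \eqref{eq: ray order}, every candidate in the definition of $\phi$ lies below $r[u]_t$. Thus $u^t\leq\phi^t\leq r[u]_t$, and \eqref{eq: d1 ordered} and \eqref{eq: sublinear} give $d_1(u^t,\phi^t)=o(t)$.
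\end{proof}

\section{Completeness of $\Sc_\delta(X,\theta)$}\label{sect: complete}

\subsection{Subextension}

Throughout this subsection we fix $v\in\PSH(X,\theta)$ and $\vep\in(0,1)$. Given a usc function $a:X\to[-\infty,+\infty)$, consider the family
$$\{\varphi\in\PSH(X,\theta)\ :\ (1-\vep)v+\vep\varphi\leq a\}.$$
Integrating the defining inequality bounds $\int_X\varphi\,\omega^n$ from above, so the family is uniformly bounded above. If it is nonempty, its regularized supremum satisfies the same inequality a.e., hence everywhere. The family then has a largest element, which we denote by $Q(a)$.

We first extend balayage to these envelopes. The approximation is the one in the first half of \cite[Lemma 4.4]{DDL5}; see \cite[Chapter 2]{DDL6} for general quasi-continuous obstacles.

\begin{lemma}\label{lem: contact}
Suppose that $a\in\PSH(X,\theta)$ and that $h:=Q(a)$ exists. Then $(1-\vep)v+\vep h=a$ almost everywhere with respect to $\theta_h^n$.
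\end{lemma}

\begin{proof}
Choose continuous functions $a_i\searrow a$, and put $h_i:=Q(a_i)\geq h$. The $h_i$ decrease to a candidate for $Q(a)$, hence to $h$. So $g_i:=(1-\vep)v+\vep h_i$ decreases to $g:=(1-\vep)v+\vep h\leq a$.

We have $h_i=P(f_i)$, where $f_i:=(a_i-(1-\vep)v)/\vep$ is lower semicontinuous. By (D), $g_i=a_i\geq a$ holds $\theta_{h_i}^n$-a.e. For $i\geq p$ we have $g_p\geq g_i$, so the bounded quasi-continuous function $\chi_p:=\max(e^a-e^{g_p},0)$ vanishes $\theta_{h_i}^n$-a.e. By (C), $\int_X\chi_p\,\theta_h^n=0$. Letting $p\to\infty$ gives $\int_X(e^a-e^g)\,\theta_h^n=0$.
\end{proof}

\begin{prop}[{cf.\ \cite[Lemma 4.3]{DDL5}}]\label{prop: subextension}
Suppose that $u\in\PSH(X,\theta)$ satisfies $u\leq v$ and
$$m_n(v)-m_n(u)<\vep^n\,m_n(v).$$
Then $(1-\vep)v+\vep h\leq u$ for some $h\in\PSH(X,\theta)$.
\end{prop}

\begin{proof}
For $j\in\mathbb N$ put
$$h_j:=Q(\max(u,v-j)),\qquad g_j:=(1-\vep)v+\vep h_j\leq\max(u,v-j)\leq v.$$
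The envelope exists because $v-j/\vep$ is a candidate. We have $v-j/\vep\leq h_j\leq v$, so $m_n(h_j)=m_n(v)$ by (B). By Lemma \ref{lem: contact}, $g_j\geq u$ holds $\theta_{h_j}^n$-a.e. As $\{u=-\infty\}$ is pluripolar, $\theta_{h_j}^n$ is carried by $\{g_j>u-1\}$. Also, $\theta_{g_j}^n\geq\vep^n\theta_{h_j}^n$ by multilinearity. Applying monotonicity and locality to $\max(g_j,u-1)\leq v$, we obtain
\begin{align*}
m_n(v)\geq m_n(\max(g_j,u-1))&\geq\int_{\{g_j>u-1\}}\theta_{g_j}^n+\int_{\{g_j<u-1\}}\theta_u^n\\
&\geq\vep^n\,m_n(v)+\int_{\{g_j<u-1\}}\theta_u^n.
\end{align*}
The sequence $h_j$ decreases to some function $h$. If $h\equiv-\infty$, then the sets $\{g_j<u-1\}$ increase to $\{u>-\infty\}$, and we get $m_n(v)\geq\vep^nm_n(v)+m_n(u)$, contrary to the hypothesis. Hence $h\in\PSH(X,\theta)$. To conclude, let $j\to\infty$ in $g_j\leq\max(u,v-j)$.
\end{proof}

\subsection{Proofs of the main results}

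\begin{proof}[Proof of Theorem \ref{thm: pointwise}]
Let $K:=(n+1)C_n$ and $w:=\max(u,v)$. By (B) and Proposition \ref{prop: dS}(i),(ii),
$$m_n(w)-m_n(u)\leq(n+1)\,\dS([u],[w])\leq K\dS([u],[v])<\delta\vep^n\leq\vep^n\,m_n(w).$$
Apply Proposition \ref{prop: subextension} to the pair $u\leq w$, and normalize the resulting potential $h$ so that $\sup_Xh=0$. Then $(1-\vep)w+\vep h\preceq u$.

If $\varphi$ is a candidate for $P[w]$, that is, $\varphi\leq0$ and $\varphi\preceq w$, then $(1-\vep)\varphi+\vep h$ is a candidate for $P[u]$. Taking the supremum over $\varphi$ gives $(1-\vep)P[w]+\vep h\leq P[u]$ a.e., hence everywhere. Since $P[w]\geq\max(P[u],P[v])$, this proves \eqref{eq: pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: complete}]
Let $[u_j]\in\Sc_\delta(X,\theta)$ be a Cauchy sequence, and put $\phi_j:=P[u_j]$. As $\sup_X\phi_j=0$, the sequence $\phi_j$ has an $L^1$-cluster point $\phi\in\PSH(X,\theta)$.

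Fix $\vep\in(0,1)$, and choose $N$ such that $K\dS([u_i],[u_j])<\delta\vep^n$ for $i,j\geq N$. Fix $j\geq N$. For each $i\geq N$, Theorem \ref{thm: pointwise} provides $h_i,h_i'\in\PSH(X,\theta)$, both with supremum $0$, such that
$$(1-\vep)\max(\phi_i,\phi_j)+\vep h_i\leq\phi_i,\qquad(1-\vep)\max(\phi_i,\phi_j)+\vep h_i'\leq\phi_j.$$
By compactness we can let $i\to\infty$ along a subsequence for which $\phi_i\to\phi$, $h_i\to h$ and $h_i'\to h'$ a.e., with $h,h'\in\PSH(X,\theta)$. Writing $w:=\max(\phi,\phi_j)$, we obtain
$$(1-\vep)w+\vep h\leq\phi\leq w,\qquad(1-\vep)w+\vep h'\leq\phi_j\leq w$$
a.e., hence everywhere. Let $\psi$ be either $\phi$ or $\phi_j$. Monotonicity and multilinearity give
\begin{equation}\label{eq: masses}
m_k(\psi)\geq(1-\vep)^k\,m_k(w)\geq m_k(w)-n\vep\Vol,\qquad0\leq k\leq n.
\end{equation}
By Proposition \ref{prop: dS}(i), $\dS([\psi],[w])\leq n\vep\Vol$. Proposition \ref{prop: dS}(iii) and the triangle inequality now yield
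$$\dS([u_j],[\phi])=\dS([\phi_j],[\phi])\leq2n\vep\Vol\qquad\text{for all }j\geq N.$$
Moreover $u_j\preceq w$, so \eqref{eq: masses} gives $m_n(\phi)\geq(1-\vep)^n\delta$. Since $\vep$ is arbitrary and $\phi$ does not depend on it, $[\phi]\in\Sc_\delta(X,\theta)$ and $\dS([u_j],[\phi])\to0$.
\end{proof}

\begin{remark}
The whole sequence $P[u_j]$ converges to $\phi$ in $L^1$. Indeed, let $A$ be the maximum of $\|h\|_{L^1}$ over all $h\in\PSH(X,\theta)$ with $\sup_Xh=0$. Inequality \eqref{eq: pointwise} gives $\max(P[u],P[v])-P[u]\leq-\vep h$ a.e. Adding the same estimate with $u$ and $v$ exchanged, and taking the infimum over admissible $\vep$, we find
$$\|P[u]-P[v]\|_{L^1}\leq2A\Big(\frac{K\dS([u],[v])}{\delta}\Big)^{1/n},\qquad[u],[v]\in\Sc_\delta(X,\theta).$$
If no $\vep\in(0,1)$ is admissible, then the right-hand side is at least $2A$ and the bound is trivial.
\end{remark}

\begin{thebibliography}{BEGZ10}
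\setlength{\itemsep}{1pt}

\bibitem[BT82]{BT82} E. Bedford, B. A. Taylor, A new capacity for plurisubharmonic functions, Acta Math. 149 (1982), 1--40.

\bibitem[BEGZ10]{BEGZ10} S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, Monge--Amp\`ere equations in big cohomology classes, Acta Math. 205 (2010), 199--262.

\bibitem[Dar17]{Dar17} T. Darvas, Weak geodesic rays in the space of K\"ahler potentials and the class $\mathcal E(X,\omega)$, J. Inst. Math. Jussieu 16 (2017), 837--858.

\bibitem[DDL18a]{DDL1} T. Darvas, E. Di Nezza, C. H. Lu, On the singularity type of full mass currents in big cohomology classes, Compos. Math. 154 (2018), 380--409.

\bibitem[DDL18b]{DDL2} T. Darvas, E. Di Nezza, C. H. Lu, Monotonicity of nonpluripolar products and complex Monge--Amp\`ere equations with prescribed singularity, Anal. PDE 11 (2018), 2049--2087.

\bibitem[DDL18c]{DDL3} T. Darvas, E. Di Nezza, C. H. Lu, $L^1$ metric geometry of big cohomology classes, Ann. Inst. Fourier 68 (2018), 3053--3086.

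\bibitem[DDL21]{DDL5} T. Darvas, E. Di Nezza, C. H. Lu, The metric geometry of singularity types, J. Reine Angew. Math. 771 (2021), 137--170, arXiv:1909.00839.

\bibitem[DDL23]{DDL6} T. Darvas, E. Di Nezza, C. H. Lu, Relative pluripotential theory on compact K\"ahler manifolds, arXiv:2303.11584.

\bibitem[DV22]{DV22} H.-S. Do, D.-V. Vu, Quantitative stability for the complex Monge--Amp\`ere equations, arXiv:2209.00248.

\bibitem[GZ17]{GZ17} V. Guedj, A. Zeriahi, Degenerate complex Monge--Amp\`ere equations, EMS Tracts in Mathematics 26, European Mathematical Society, 2017.

\bibitem[Hiep26]{Hiep26} Pham Hoang Hiep, Mixed Monge--Amp\`ere masses of real order and log canonical thresholds, arXiv:2612.29182.

\bibitem[Li26]{Li26} X. Li, Monge--Amp\`ere type equations on compact Hermitian manifolds with bounded mass property, arXiv:2601.13446.

\bibitem[RWN14]{RWN14} J. Ross, D. Witt Nystr\"om, Analytic test configurations and geodesic rays, J. Symplectic Geom. 12 (2014), 125--169.

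\bibitem[WN19]{WN19} D. Witt Nystr\"om, Monotonicity of non-pluripolar Monge--Amp\`ere masses, Indiana Univ. Math. J. 68 (2019), 579--591.

\bibitem[Xia26]{Xia26} M. Xia, Singularities in global pluripotential theory, arXiv:2611.33697.

\end{thebibliography}

\end{document}
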